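\documentclass[a4paper,12pt,oneside]{amsart}
\usepackage[a4paper]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Dn}{D^{\mathrm{naive}}}
\newcommand{\ns}{\nabla^{\mathrm{s}}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\VV}{\mathcal{V}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}
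\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\ch}{ch}

\title[The index of quantum lattice gauge fields]{Capturing the Atiyah--Singer index from quantum lattice gauge fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the lattice index theorem for typical gauge fields of four-dimensional $SU(N)$ lattice Yang--Mills theory, and of lattice QCD with $N_f$ pairwise degenerate flavours when $11N-2N_f>12$. The action is Wilson's, and no smoothness or admissibility condition is imposed. The main ingredient is an elliptic estimate for the Wilson Dirac operator in every gauge field whose action is less than that of one instanton. This threshold is sharp. For each sufficiently small fixed mass parameter, with probability tending to one along the asymptotically free trajectory, the Hermitian Wilson Dirac operator has a spectral gap and its index is the Atiyah--Singer index of a smooth bundle built from the field. For pure $SU(3)$ theory the exceptional probability is $O(a^{7-\varepsilon})$ in the lattice spacing $a$.
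\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Lattice gauge theory defines the functional integral of a gauge theory as a probability measure on a finite product of compact groups. This space is connected, so the topological sectors of the continuum theory are absent from it. They are expected to reappear as the lattice spacing $a$ tends to zero.

The usual label of a sector is the index of the overlap Dirac operator \cite{Neu}, or equivalently the spectral flow of the Hermitian Wilson Dirac operator $H_M$ up to a mass parameter $M\in(0,2)$. Its equality with the Atiyah--Singer index was proved by Adams \cite{Adams}, Yamashita \cite{Yam}, Kubota \cite{Kub} and Aoki et al.\ \cite{A24}. Aoki, Fujita, Fukaya, Furuta, Matsuo, Onogi and Yamaguchi \cite{A26} extended it to the Atiyah--Patodi--Singer index, and Furuta and Matsuo \cite{FM} have begun an extension to curved manifolds. All these theorems fix a smooth connection first and then make the discretization fine.

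In this work we ask whether the index theorem holds for the fields that the functional integral actually produces. These do not come from a fixed smooth connection. Let $g$ be the bare coupling and consider $SU(N)$ theory without quarks, with the action normalized so that an instanton has weight $e^{-8\pi^2/g^2}$. By asymptotic freedom, a box of fixed physical size has about $\exp(96\pi^2/(11Ng^2))$ sites. Hence any local structure of action less than $96\pi^2/(11N)$ should be expected to occur somewhere in the box. This leads to two difficulties.
\begin{itemize}
\item The known bounds for the gap of $H_M$ \cite{HJL}, and the known constructions of a bundle from a lattice field \cite{Lu82,PS}, assume \emph{admissibility}: every plaquette is close to the identity. For $N=2,3$ a violation of this condition costs far less than $96\pi^2/(11N)$.
\item There are fields localized on a few lattice spacings, called dislocations, at which a lattice topological charge jumps. For the geometric charge they can be cheap enough to spoil the topological susceptibility \cite{PT,GKLSW}. The operator $H_M$ has dislocations too \cite{BNN}. The evidence that they are harmless, and that sectors emerge, has been numerical \cite{EHN99,DP,Lu10}.
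\end{itemize}

Our idea is to replace admissibility by the condition that the action in each cube of a large fixed size is less than $8\pi^2$. Individual plaquettes may then be far from the identity. Since $8\pi^2>96\pi^2/(11N)$ for all $N\ge2$, reflection positivity shows that typical fields satisfy this condition everywhere in the box. Under it both difficulties can be resolved.
\begin{itemize}
\item The Wilson term prevents an approximate zero mode of the massless operator from concentrating at the lattice scale. Concentration at a larger scale is governed by a continuum inequality and costs at least $8\pi^2$. This gives a gap for $H_M$ when $M$ is small.
\item The rough sites lie in balls surrounded by almost flat necks. Replacing the field in these balls by the trivial one yields a smooth bundle, and the replacement does not change the index.
\end{itemize}

We now summarize the results. The elliptic estimate on which \cite{A24,A26} rest is extended to arbitrary fields of action less than $8\pi^2$ (Theorem~\ref{thm:elliptic}). We deduce a deterministic index theorem for rough fields (Theorem~\ref{thm:rough}), and we show that the least action of a dislocation tends to $8\pi^2$ as $M\to0$ (Theorem~\ref{thm:sharp}). The main theorem (Theorem~\ref{thm:main} and Corollary~\ref{cor:limit}) concerns Wilson's measure with $N_f\ge0$ flavours of Wilson quarks. For every $\varepsilon>0$ and every sufficiently small fixed $M$, outside an event of probability
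\[
O\big(a^{(11N-2N_f)/3-4-\varepsilon}\big),
\]
the operator $H_M$ has a gap, the overlap operator is exponentially local, and its index is the Atiyah--Singer index of the smooth bundle. The indices at two such masses differ by a quantity all of whose moments tend to zero. Finally, in the pure gauge theory, the adjoint index is $2N$ times the fundamental one and the $SU(3)$ sextet index is five times the fundamental one, with probability tending to one (Theorem~\ref{thm:higher}). For these representations and small $M$, this proves a conjecture of Fodor et al.\ \cite{Fod} and excludes the fractional charges suggested in \cite{EHN98}. We know of no earlier index theorem for typical fields of a four-dimensional non-abelian lattice gauge theory.

Several tools are borrowed. The combination of a refined Kato inequality with the sharp Sobolev inequality is known in the continuum; see Hijazi \cite{Hij}, Frank and Loss \cite{FL}, and Gursky, Kelleher and Streets \cite{GKS}. Cutting along necks follows Uhlenbeck \cite{Uh82,Uh85}. The chessboard estimate is from \cite{FILS}; for a use of multiple reflections to bound plaquette fields, see \cite{OF}.

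The results have limits. The admissible range of $M$ does not depend on $a$, but it comes from a compactness argument, and we do not show that it contains the values $M\ge1$ used in simulations. We take the perturbative relation between $g$ and $a$ as the definition of the continuum trajectory, and we do not prove that the law of the index converges. We treat the torus without domain walls.

The sections are arranged as follows. Section~\ref{sec:setup} fixes notation and Section~\ref{sec:elliptic} proves the elliptic estimate. Section~\ref{sec:bundle} constructs the smooth bundle, and Section~\ref{sec:index} compares its index with the lattice index. Section~\ref{sec:measure} bounds the local action in the quantum theory. The main theorem is stated and proved in Section~\ref{sec:main} and applied to higher representations in Section~\ref{sec:higher}.

\section{Wilson Dirac operators in rough gauge fields}\label{sec:setup}

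\subsection{Gauge fields and operators}

We use lattice units. The lattice is $\Z^4$ or $X_L=(\Z/L\Z)^4\subset\T_L=(\R/L\Z)^4$. Fix $N\ge2$ and a unitary representation $\rho$ of $U(N)$ on a finite-dimensional space $\VV$. The main case is the fundamental representation. Constants may depend on $N$ and $\rho$. For a matrix, $|\cdot|$ is the Hilbert--Schmidt norm. We write $\|\cdot\|_p$ for $\ell^p$ and $L^p$ norms, and $\|\cdot\|=\|\cdot\|_2$.

A gauge field consists of link variables $U_\mu(x)\in U(N)$, $\mu=1,\dots,4$. Put
\begin{gather*}
U_{\mu\nu}(x)=U_\mu(x)U_\nu(x+e_\mu)U_\mu(x+e_\nu)^{-1}U_\nu(x)^{-1},\\
\varphi(x)=\Big(\sum_{\mu<\nu}|U_{\mu\nu}(x)-1|^2\Big)^{1/2},\qquad
S(U;\Omega)=\sum_{x\in\Omega}\varphi(x)^2 .
\end{gather*}
We omit $\Omega$ when it is the whole lattice. Wilson's action is $S(U)/g^2$.

Let $\gamma_1,\dots,\gamma_4$ and the grading operator $\gamma$ be anticommuting Hermitian involutions of $\CC^4$. On spinors $\psi$ with values in $\CC^4\otimes\VV$ define
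\begin{gather*}
(T_\mu\psi)(x)=\rho(U_\mu(x))\psi(x+e_\mu),\qquad \nabla_\mu=T_\mu-1,\qquad \ns_\mu=\tfrac12(T_\mu-T_\mu^{-1}),\\
\Dn=\sum_\mu\gamma_\mu\ns_\mu,\qquad W=\tfrac12\sum_\mu\nabla_\mu^*\nabla_\mu,\qquad D=\Dn+W .
\end{gather*}
We write $\|\nabla\psi\|^2=\sum_\mu\|\nabla_\mu\psi\|^2$. Since $\Dn$ is skewadjoint,
\begin{equation}\label{eq:accretive}
\re\langle\psi,D\psi\rangle=\tfrac12\|\nabla\psi\|^2 .
\end{equation}
The operator $H_M=H_M(U)=\gamma(D-M)$ is selfadjoint. On $X_L$ the spinors may be periodic or antiperiodic in each direction; the latter amounts to twisting by a flat line bundle.

\begin{definition}
The \emph{lattice index} of a gauge field on $X_L$ is $Q_M(U)=-\frac12\tr\sgn H_M(U)$, where $\sgn0=0$.
\end{definition}

By \eqref{eq:accretive}, $H_M$ is invertible for $M<0$. Letting $M\to-\infty$ gives $Q_M=0$ there. Thus for $M>0$, if $H_M$ is invertible, $Q_M$ is the net number of eigenvalues that have crossed zero. It is the index of the overlap operator $1+\gamma\sgn H_M$. For a bundle $E\to\T_L$ we denote by $\Ind(E)$ the index of the continuum Dirac operator twisted by $E$, that is, the trace of $\gamma$ on its kernel.

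We have $\big||\psi(x+e_\mu)|-|\psi(x)|\big|\le|\nabla_\mu\psi(x)|$. The scalar Sobolev and Hardy inequalities on $\Z^4$ therefore give, for every gauge field and finitely supported $\psi$,
\begin{equation}\label{eq:sobolev}
\|\psi\|_4+\|\psi/(1+|x|)\|\le C\|\nabla\psi\| .
\end{equation}

\subsection{Weitzenb\"ock formulas}

Let $F_{\mu\nu}=\frac12(U_{\mu\nu}-U_{\mu\nu}^*)$, so that $\sum_{\mu<\nu}|F_{\mu\nu}|^2\le\varphi^2$, and put
\[
\FF=\sum_{\mu<\nu}\gamma_\mu\gamma_\nu\otimes d\rho(F_{\mu\nu}).
\]
Let $\varphi_\psi$ be equal to $\varphi$ within distance $3$ of $\supp\psi$, and zero elsewhere.

\begin{lemma}\label{lem:weitz}
Let $\psi$ be a finitely supported spinor on $\Z^4$. Then
\begin{equation}\label{eq:W1}
\|\nabla\psi\|^2\le\|D\psi\|^2+C\|\varphi_\psi\|\,\|\psi\|_4^2 .
\end{equation}
Let $\chi$ be a real function, and suppose that $\|\varphi_\psi\|$, $\|\nabla\psi\|$, $\|\nabla(\chi\psi)\|$ and $\|\chi\|_\infty$ are at most $K$. Then, with constants depending on $K$,
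\begin{align}
\|D\psi\|^2&=\|\Dn\psi\|^2+\|W\psi\|^2+O(\|\psi\|_\infty),\label{eq:W2}\\
\langle\Dn(\chi\psi),\Dn\psi\rangle&=\sum_\mu\langle\ns_\mu(\chi\psi),\ns_\mu\psi\rangle-\langle\chi\psi,\FF\psi\rangle+O(\|\psi\|_\infty).\label{eq:W3}
\end{align}
\end{lemma}

\begin{proof}
We have $[T_\mu,T_\nu]=(\rho(U_{\mu\nu})-1)T_\nu T_\mu$ and $[T^{-1},Y]=-T^{-1}[T,Y]T^{-1}$. Hence, for $\mu<\nu$ and $b,c=\pm1$,
\begin{equation}\label{eq:comm}
[T_\mu^b,T_\nu^c]=bc\,A(\rho(U_{\mu\nu})-1)B,
\end{equation}
where $A$ and $B$ are words in $T_\mu^{\pm1},T_\nu^{\pm1}$ of length at most two and four. Put $\Delta_\mu=\nabla_\mu^*\nabla_\mu=2-T_\mu-T_\mu^{-1}$. Then
\begin{align*}
D^*D&=-(\Dn)^2+W^2+[W,\Dn],\\
-(\Dn)^2&=-\sum_\mu(\ns_\mu)^2-\tfrac14\sum_{\mu<\nu}\gamma_\mu\gamma_\nu\sum_{b,c}bc\,[T_\mu^b,T_\nu^c],\\
[W,\Dn]&=\tfrac14\sum_{\mu\ne\nu}\gamma_\mu\sum_{b,c}b\,[T_\mu^b,T_\nu^c].
\end{align*}
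Since $-(\ns_\mu)^2=\Delta_\mu-\frac14\Delta_\mu^2$, we also have
\[
-\sum_\mu(\ns_\mu)^2+W^2=\sum_\mu\Delta_\mu+\tfrac14\sum_{\mu\ne\nu}\big(\nabla_\mu^*\Delta_\nu\nabla_\mu+\nabla_\mu^*[\nabla_\mu,\Delta_\nu]\big).
\]
Here $\nabla_\mu^*\Delta_\nu\nabla_\mu\ge0$. By \eqref{eq:comm} and H\"older's inequality, each commutator term contributes at most $C\|\varphi_\psi\|\|\psi\|_4^2$ to $\|D\psi\|^2$. This proves \eqref{eq:W1}.

For a word $A$ of bounded length, $\|(A-1)\xi\|\le C\|\nabla\xi\|$. In \eqref{eq:comm} we first restrict the plaquette factor to the sites within distance $3$ of $\supp\psi$, and then replace $A$ and $B$ by $1$. For a constant spin matrix $\Gamma$ this gives
\[
\langle\chi\psi,\Gamma[T_\mu^b,T_\nu^c]\psi\rangle=bc\,\langle\chi\psi,\Gamma(\rho(U_{\mu\nu})-1)\psi\rangle+O(\|\psi\|_\infty).
\]
In $[W,\Dn]$ the leading terms cancel in the sum over $c$, which proves \eqref{eq:W2}. Finally $\rho(U_{\mu\nu})-1=d\rho(F_{\mu\nu})+O(\varphi^2)$, and $\sum\varphi_\psi^2|\psi|^2=O(\|\psi\|_\infty)$ by \eqref{eq:sobolev}. This proves \eqref{eq:W3}.
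\end{proof}

\subsection{The threshold}

Fix $c_\rho>0$ such that, for all $F_{\mu\nu}\in\mathfrak u(N)$ and $\psi\in\CC^4\otimes\VV$,
\begin{equation}\label{eq:crho}
|(\psi,\FF\psi)|\le c_\rho\Big(\sum_{\mu<\nu}|F_{\mu\nu}|^2\Big)^{1/2}|\psi|^2,
\qquad\text{and put}\quad s_\rho=\frac{24\pi^2}{c_\rho^2}.
\end{equation}
Let $\sigma_k$ be the Pauli matrices. For $\psi=(\psi_1,\psi_2)\in\CC^2\otimes\VV$ define Hermitian matrices $m_k$ by $\tr(Gm_k)=(\psi,\sigma_k\otimes d\rho(G)\psi)$ for all Hermitian $G$.

\begin{lemma}\label{lem:crho}
If $\sum_k|m_k|^2\le K|\psi|^4$ for all $\psi$, then one can take $c_\rho^2=2K$. For the fundamental representation one can take $c_\rho^2=3$ and $s_\rho=8\pi^2$.
\end{lemma}

\begin{proof}
On each eigenspace of $\gamma$ we have $\FF=\sum_k\sigma_k\otimes d\rho(G_k)$, where $G_k=\pm i(F_{k4}\pm F_{lm})$ and $\{k,l,m\}=\{1,2,3\}$. Since $\sum|G_k|^2\le2\sum_{\mu<\nu}|F_{\mu\nu}|^2$, the first claim follows from the Cauchy--Schwarz inequality.

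For matrices $\psi_1,\psi_2$ of equal size, the identity $\sum_k\sigma_k^{bc}\sigma_k^{de}=2\delta_{be}\delta_{cd}-\delta_{bc}\delta_{de}$ gives
\begin{equation}\label{eq:fierz}
\sum_k\Big|\sum_{b,c}\sigma_k^{bc}\psi_c\psi_b^*\Big|^2=2\Big|\sum_b\psi_b^*\psi_b\Big|^2-\Big|\sum_b\psi_b\psi_b^*\Big|^2 .
\end{equation}
For the fundamental representation the $\psi_b$ are columns and the left side is $\sum|m_k|^2$. The matrix $\sum\psi_b\psi_b^*$ has rank at most two and trace $|\psi|^2$. So the right side is at most $\frac32|\psi|^4$.
\end{proof}

\section{An elliptic estimate below the instanton action}\label{sec:elliptic}

\begin{theorem}\label{thm:elliptic}
For every $s<s_\rho$ there is $\kappa=\kappa(s)\in(0,\frac12]$ with the following property. For every gauge field on $\Z^4$ and every finitely supported $\psi$ with $\|\varphi_\psi\|^2\le s$,
\[
\|D\psi\|^2\ge\kappa\|\nabla\psi\|^2,\qquad\text{and}\qquad\|H_M\psi\|\ge M\|\psi\|\quad(0<M\le\kappa).
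\]
\end{theorem}

The second inequality follows from the first, because \eqref{eq:accretive} gives
\[
\|H_M\psi\|^2=\|D\psi\|^2-M\|\nabla\psi\|^2+M^2\|\psi\|^2 .
\]
If the first fails for every $\kappa$, there are gauge fields $U_n$ and finitely supported $\psi_n$ with
\begin{equation}\label{eq:seq}
\|\varphi_{\psi_n}\|^2\le s,\qquad\|\nabla\psi_n\|=1,\qquad\|D\psi_n\|\to0 .
\end{equation}
Here and below, operators applied to $\psi_n$ are formed with $U_n$. We exclude such a sequence in three steps.

\subsection{No concentration at the lattice scale}

\begin{proposition}\label{prop:nobubble}
For any finite $s$, a sequence satisfying \eqref{eq:seq} has $\|\psi_n\|_\infty\to0$.
\end{proposition}

\begin{proof}
Suppose not. After translations and passage to a subsequence, $U_n\to U$ and $\psi_n\to\psi\ne0$ pointwise. Then $D\psi=0$. By \eqref{eq:sobolev} and Fatou's lemma, $\psi\in\ell^4$, and $\nabla\psi$, $\psi/(1+|x|)$ and $\varphi_\psi$ lie in $\ell^2$. We first improve the decay to
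\begin{equation}\label{eq:decay}
\sum_x\frac{|\psi(x)|^2}{1+|x|}<\infty .
\end{equation}

Let $\Delta_{\Z^4}$ be the scalar lattice Laplacian. The function $h=1/|x|$ satisfies $-\Delta_{\Z^4}h/h=|x|^{-2}+O(|x|^{-4})$. The ground state representation with this $h$ gives $\|\nabla\xi\|^2\ge(1-Cr^{-2})\|\xi/|x|\|^2$ for finitely supported $\xi$ vanishing on $|x|<r$. If also $\supp\xi\subset\supp\psi$, then $\|\varphi_\xi\|\to0$ uniformly as $r\to\infty$. By \eqref{eq:sobolev} and \eqref{eq:W1} we can therefore fix $r$ such that all these $\xi$ satisfy
\begin{equation}\label{eq:hardy}
\|D\xi\|\ge\tfrac34\|\xi/|x|\| .
\end{equation}
Let $\chi_R(x)=\chi(x/R)$, where $\chi$ is smooth, equals $1$ on $|x|\le1$ and vanishes on $|x|\ge2$. For $\xi\in\ell^4$, H\"older's inequality gives $\|[D,\chi_R]\xi\|\to0$ as $R\to\infty$. Hence \eqref{eq:hardy} extends to $\xi\in\ell^4$ with the same support conditions.

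For $0<t\le1$ put $w=(|x|/(1+t|x|))^{1/2}$ on $|x|\ge r$, and $w=0$ elsewhere. For $|x|>r$ we have $|dw|\le w/(2|x|)\le1$, and the second derivatives of $w$ are $O(|x|^{-3/2})$, uniformly in $t$. For $|x|>r+1$, Taylor's formula gives
\begin{align*}
D(w\psi)(x)={}&\sum_\mu\partial_\mu w(x)\gamma_\mu\psi(x)\\
&+O\Big(\sum_{\mu,\pm}\big(|(T_\mu^{\pm1}-1)\psi(x)|+|x|^{-3/2}|\psi(x\pm e_\mu)|\big)\Big).
\end{align*}
Thus $\|D(w\psi)\|\le\frac12\|w\psi/|x|\|+C$, with $C$ independent of $t$. The norm on the right is finite since $w$ is bounded. By \eqref{eq:hardy}, $\|w\psi/|x|\|\le4C$. Letting $t\to0$ proves \eqref{eq:decay}.

Now \eqref{eq:accretive} and \eqref{eq:decay} give, as $R\to\infty$,
\[
\tfrac12\|\nabla(\chi_R\psi)\|^2=\re\langle\chi_R\psi,[D,\chi_R]\psi\rangle\le\frac CR\sum_{R-2\le|x|\le2R+2}|\psi(x)|^2\longrightarrow0 .
\]
So $\nabla\psi=0$ and $|\psi|$ is constant. This contradicts $0\ne\psi\in\ell^4$.
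\end{proof}

\subsection{A vanishing lemma in the continuum}

The next lemma is applied to the limit of $|\psi_n|^2$. It is scalar, so that no gauge fixing will be needed. We use the sharp Sobolev inequality $\|df\|^2\ge S_4\|f\|_4^2$ on $\R^4$, where $S_4^2=32\pi^2/3$. Equivalently, $\mathcal G=(-\Delta)^{-1}\colon L^{4/3}\to L^4$ has norm $1/S_4$.

\begin{lemma}\label{lem:vanish}
Let $q,\Phi\in L^2(\R^4)$ be nonnegative, with $\|\Phi\|^2<24\pi^2$. Suppose that for every $v\in\R^4$
\[
\tfrac12\Delta q-v\cdot dq+\tfrac34|v|^2q+\Phi q\ge0
\]
in the sense of distributions. Then $q=0$.
\end{lemma}

\begin{proof}
Denote mollification by a subscript $\epsilon$, and let $q'=q_\epsilon+t$ with $t>0$. At each point and for each $v$ we have $\frac12\Delta q'-v\cdot dq'+\frac34|v|^2q'\ge-(\Phi q)_\epsilon$. Choosing $v=2dq'/(3q')$ gives
\[
-\Delta(q'^{1/3})\le\tfrac23q'^{-2/3}(\Phi q)_\epsilon .
\]
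Let $\epsilon\to0$ and then $t\to0$. The function $u=q^{1/3}\in L^6$ satisfies $-\Delta u\le\Psi u$, where $\Psi=\frac23\Phi$ and $\|\Psi\|<S_4$. By the Hardy--Littlewood--Sobolev inequality, $\mathcal G$ maps $L^{3/2}$ to $L^6$. So $u-\mathcal G(\Psi u)$ is subharmonic and in $L^6$, and hence $u\le\mathcal G(\Psi u)$.

Write $\Psi=\Psi_1+\Psi_2$ with both parts nonnegative and $\Psi_2$ bounded with compact support. We can make $\|\Psi_1\|$ so small that $\mathcal G\Psi_1$ has norm at most $\frac12$ on both $L^4$ and $L^6$. Iteration gives $u\le\sum_{j\ge0}(\mathcal G\Psi_1)^j\mathcal G(\Psi_2u)$. Since $\Psi_2u\in L^{4/3}$, this shows $u\in L^4$. Then $\|u\|_4\le S_4^{-1}\|\Psi\|\|u\|_4$ forces $u=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:elliptic}}

We use two standard facts about bounded sequences $(f_n)$ in $\dot H^1(\R^4)$.
\begin{enumerate}
\item[(a)] If $\|f_n\|_4\not\to0$, there are $y_n\in\R^4$ and $\lambda_n>0$ such that a subsequence of $\lambda_nf_n(y_n+\lambda_n\,\cdot\,)$ has a nonzero weak limit \cite{Ger}.
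\item[(b)] If $f_n\to f$ weakly and $|f_n-f|^4dy$ converges vaguely, then the limit measure is carried by a countable set \cite[Lemma I.1]{Lions}.
\end{enumerate}

Assume \eqref{eq:seq} with $s<s_\rho$. By Proposition~\ref{prop:nobubble} and \eqref{eq:W2}, $\|\psi_n\|_\infty\to0$ and $\|\Dn\psi_n\|\to0$. By \eqref{eq:W1}, $\|\psi_n\|_4$ is bounded away from zero for large $n$.

Let $\tilde f_n$ be the multilinear interpolation of $|\psi_n|$. It is bounded in $\dot H^1$. Its $L^4$ distance from the piecewise constant extension of $|\psi_n|$ tends to zero, since $\sum_\mu\|\nabla_\mu\psi_n\|_4^4\le4\|\psi_n\|_\infty^2$. By (a) we may assume that
\[
f_n:=\lambda_n\tilde f_n(y_n+\lambda_n\,\cdot\,)\longrightarrow f\ne0
\]
weakly in $\dot H^1$ and strongly in $L^2_{\mathrm{loc}}$. Because $\|f_n\|_\infty\le\lambda_n\|\psi_n\|_\infty$, we have $\lambda_n\to\infty$. Put $q=f^2$. Extend $\varphi_{\psi_n}$ as a piecewise constant function and put $\Phi_n=\lambda_n^2\varphi_{\psi_n}(y_n+\lambda_n\,\cdot\,)$. Then $\|\Phi_n\|^2\le s$, and we may assume that $\Phi_n\to\Phi$ weakly in $L^2$.

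For $\chi\in C_c^\infty(\R^4)$ write $\chi_n(x)=\chi((x-y_n)/\lambda_n)$. By \eqref{eq:sobolev}, the $\ell^2$ norm of $\psi_n$ within bounded distance of $\supp\chi_n$ is $O(\lambda_n)$. Hence $\|\nabla(\chi_n\psi_n)\|$ is bounded, and
\begin{equation}\label{eq:leibniz}
\big\|\ns_\mu(\chi_n\psi_n)-\chi_n\ns_\mu\psi_n-\lambda_n^{-1}(\partial_\mu\chi)_n\psi_n\big\|=O(\lambda_n^{-1}).
\end{equation}
Let $J_\mu=\re(\psi_n,\ns_\mu\psi_n)$, taken pointwise. Then $2J_\mu(x)=h_\mu(x)-h_\mu(x-e_\mu)$, where $h_\mu=\re(\psi_n,T_\mu\psi_n)=|\psi_n|^2+O(|\psi_n||\nabla_\mu\psi_n|)$. Local $L^2$ convergence and summation by parts give
\begin{equation}\label{eq:limits}
\lambda_n^{-2}\sum_x\chi_n|\psi_n|^2\to\int\chi q,\qquad
\lambda_n^{-1}\sum_x\chi_nJ_\mu\to-\frac12\int q\,\partial_\mu\chi .
\end{equation}
Now let $\chi\ge0$, and apply \eqref{eq:W3} to $\chi_n$ and $\psi_n$. Its left side tends to zero. By \eqref{eq:crho}, \eqref{eq:leibniz} and \eqref{eq:limits},
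\begin{equation}\label{eq:upper}
\sum_x\chi_n|\ns\psi_n|^2\le\frac12\int q\,\Delta\chi+c_\rho\int\chi\Phi_nf_n^2+o(1).
\end{equation}

We bound the left side from below by a dual form of the refined Kato inequality. For $\xi=(\xi_\mu)\in(\CC^4\otimes\VV)^4$ let $P\xi$ be its orthogonal projection to the kernel of $\xi\mapsto\sum\gamma_\mu\xi_\mu$. Then $|\xi-P\xi|=\frac12|\sum\gamma_\mu\xi_\mu|$, and so $|P(v\otimes\psi)|^2=\frac34|v|^2|\psi|^2$ for $v\in\R^4$. Expanding $|\ns\psi_n-P(v\otimes\psi_n)|^2\ge0$ gives
\[
|\ns\psi_n|^2\ge2v\cdot J-\tfrac34|v|^2|\psi_n|^2-|v||\psi_n||\Dn\psi_n| .
\]
Replace $v$ by $v/\lambda_n$, multiply by $\chi_n$ and sum. By \eqref{eq:limits},
\begin{equation}\label{eq:lower}
\sum_x\chi_n|\ns\psi_n|^2\ge-\int q\,v\cdot d\chi-\frac34|v|^2\int\chi q-o(1).
\end{equation}

Choose $\eta>0$ with $(1+\eta)^2c_\rho^2s<24\pi^2$. We have $f_n^2\le(1+\eta)q+C_\eta(f_n-f)^2$. Along a subsequence, $\Phi_n(f_n-f)^2dy\to\mathfrak m$ and $(f_n-f)^4dy\to\mathfrak m'$ vaguely. By the Cauchy--Schwarz inequality, $\mathfrak m(K)^2\le s\,\mathfrak m'(K)$ for compact $K$. By (b), $\mathfrak m$ is therefore carried by a countable set. From \eqref{eq:upper} and \eqref{eq:lower} we obtain
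\[
\mathcal T:=\tfrac12\Delta q-v\cdot dq+\tfrac34|v|^2q+(1+\eta)c_\rho\Phi q\ \ge\ -c_\rho C_\eta\mathfrak m .
\]
In particular $\mathcal T$ is a signed Radon measure. It has no atoms. Indeed, its pairing with $\chi((\,\cdot-y)/r)$ tends to zero as $r\to0$, because $\Phi q\in L^1$ and $r^{-2}\int_{B_r}q\le C\|q\|_{L^2(B_r)}$ for balls $B_r$ of radius $r$. It follows that $\mathcal T\ge0$. Lemma~\ref{lem:vanish} gives $q=0$, a contradiction. \qed

\subsection{The gap on a torus}

Let $R\ge20$ and $L\ge2R$. An \emph{$R$-cube} is a translate of $\{0,\dots,R-1\}^4$ in $X_L$. It is \emph{$s$-bad} if its action exceeds $s$.

\begin{proposition}\label{prop:gap}
Let $s<s_\rho$ and $0<M\le\kappa(s)$. If a spinor $\psi$ on $X_L$ vanishes on all $s$-bad $R$-cubes, then $\|H_M\psi\|\ge(M-C/R)\|\psi\|$, with an absolute constant $C$.
\end{proposition}

\begin{proof}
Let $\chi_z$, $z\in X_L$, be the translates of a bump function dilated to have radius $R/4$, normalized so that $\sum_z\chi_z^2=1$. Then $\sum_z|\chi_z(x+e_\mu)-\chi_z(x)|^2\le CR^{-2}$. The $3$-neighbourhood of $\supp\chi_z$ lies in an $R$-cube, and this cube is not bad if $\chi_z\psi\ne0$. Lifting to $\Z^4$, Theorem~\ref{thm:elliptic} gives
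\[
M\|\chi_z\psi\|\le\|\chi_zH_M\psi\|+\|[H_M,\chi_z]\psi\| .
\]
Take the $\ell^2$ norm in $z$.
\end{proof}

\section{From rough lattice fields to smooth bundles}\label{sec:bundle}

The constructions of this section do not involve the Dirac operator or the representation $\rho$.

\subsection{Interpolation}

The next lemma is a version of the constructions in \cite{Lu82,PS,CGM}, with the local curvature bound that we need. For $y\in\T_L$ put $\tilde\varphi(y)=\max\{\varphi(x):|x-y|\le4\}$.

\begin{lemma}\label{lem:interp}
There is $\varepsilon_0>0$ with the following property. If $\tilde\varphi\le\varepsilon_0$ on an open set $O\subset\T_L$, then $U$ determines a smooth Hermitian bundle $E_U\to O$ with a unitary connection and with fibre $\CC^N$ at the sites. Its parallel transports along the links in $O$ are the $U_\mu(x)$, and its curvature at $y$ is at most $C\tilde\varphi(y)$.
\end{lemma}

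\begin{proof}
Choose $0\le\beta\in C_c^\infty((-1,1)^4)$ whose translates $\beta_z$ satisfy $\sum_z\beta_z^2=1$. For vertices $z,z'$ of a common unit cube, let $U_{zz'}$ be the average of the transports from $z'$ to $z$ along the shortest lattice paths. Consider the Hermitian operator $\Pi(y)=(\beta_z(y)U_{zz'}\beta_{z'}(y))_{z,z'}$ on $\ell^2(X_L;\CC^N)$.

Take an axial gauge on a closed unit cube containing $y$. In it all links of the cube are $1+O(\tilde\varphi(y))$. So $\Pi$ and its first derivatives at $y$ differ by $O(\tilde\varphi(y))$ from those of the rank $N$ projection $P_0=(\beta_z\beta_{z'})\otimes1$. The same then holds for the spectral projection $P$ of $\Pi$ for $(\frac12,\infty)$. Let $E_U$ be the range of $P$, with the connection $P\circ d$. Its curvature $P\,dP\wedge dP$ is $O(\tilde\varphi(y))$, since $P_0\,dP_0\wedge dP_0=0$.

On the link from $x$ to $x+e_\mu$ only two of the $\beta_z$ are nonzero, and $P=\Pi$. There the sections $(\beta_xU_\mu(x)v,\beta_{x+e_\mu}v)$, $v\in\CC^N$, are parallel.
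\end{proof}

\subsection{Gauges on necks}

\begin{lemma}\label{lem:neck}
Let $\delta>0$ be sufficiently small, let $1/\delta\le r\le L/300$, and suppose that $S(U;\{r\le|x-z|\le100r\})\le\delta^2$. Then there is a gauge on the neck $\{2r\le|x-z|\le40r\}$ in which the links of the neck satisfy
\begin{equation}\label{eq:neck}
U_\mu(x)=\exp A_\mu(x),\qquad\|A\|_4\le C\delta .
\end{equation}
The constant $C$ does not depend on $r$.
\end{lemma}

\begin{proof}
Take $z=0$. Lemma~\ref{lem:interp} gives a connection on $\{1.2r<|y|<90r\}$ whose curvature $F$ has $L^2$ norm at most $C\delta$. In this proof $\nabla$ denotes this connection.

We first find a unitary frame $\tau$ on $\Sigma=\{1.5r\le|y|\le50r\}$ with $\|\nabla\tau\|_4\le C\delta$. Both norms are scale invariant, so we may take $r=1$ in this step. By Uhlenbeck's theorem \cite[Theorem 2.1]{Uh82}, a connection on the four-ball with small $\|F\|$ has a frame with $\|\nabla\tau\|_4\le C\|F\|$. Put $t=y_4/|y|$. Each of the sets $\Sigma_\pm=\Sigma\cap\{\pm t\ge-\frac1{10}\}$ lies in a smoothly embedded ball in the larger shell, and so carries such a frame $\tau_\pm$.

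The map $k=\tau_-^{-1}\tau_+$ satisfies $\|dk\|_4\le C\delta$. By Fubini's theorem the same bound holds on some slice $t=t_0\in[0,\frac1{10}]$. The slice is connected and three-dimensional. By Morrey's inequality, $k$ is within $C\delta$ of a constant on it, and we may assume that the constant is $1$. So $k=\exp\xi$ on the slice, with $\|\xi\|_{W^{1,4}}\le C\delta$. Extend $\xi$ independently of $t$. Take a smooth $\theta(t)$ equal to $1$ for $t\ge0$ and to $0$ for $t\le-\frac1{20}$. Then $\tau=\tau_+$ on $t\ge t_0$ and $\tau=\tau_-\exp(\theta\xi)$ on $t\le t_0$ is the required frame.

We return to lattice units. For a site $x$ of the neck let $B_x$ be the ball of radius $2$ about $x$. Let $\tau_x$ be the frame on $B_x$ obtained from the standard frame at $x$ by radial transport. Put
\[
b_x=\sup_{B_x}|F|+\|\nabla\tau\|_{L^4(B_x)} .
\]
Then $|\nabla\tau_x|\le Cb_x$ and $\sum_xb_x^4\le C\delta^4$. By Poincar\'e's inequality there is $k_x\in U(N)$ with $\|\tau_x^{-1}\tau-k_x\|_{L^4(B_x)}\le Cb_x$. Let $x'=x+e_\mu$. The map $\tau_x^{-1}\tau_{x'}$ equals $U_\mu(x)$ on the link, so it is within $C(b_x+b_{x'})$ of $U_\mu(x)$ on $B_x\cap B_{x'}$. Integrating over this intersection gives $|k_x^{-1}U_\mu(x)k_{x'}-1|\le C(b_x+b_{x'})$, which proves \eqref{eq:neck}.
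\end{proof}

\subsection{Repairing a gauge field}

Fix a smooth function $\zeta\colon[0,\infty)\to[0,1]$ equal to $0$ on $[0,3]$ and to $1$ on $[30,\infty)$.

\begin{definition}\label{def:repair}
Suppose that sites $z_j$ and radii $r_j\in[1/\delta,L/300]$ satisfy the following conditions.
\begin{enumerate}
\item Every site with $\varphi(x)>\delta$ lies in one of the balls $|x-z_j|<r_j$.
\item The balls $|y-z_j|\le50r_j$ are disjoint.
\item The action of $U$ is at most $\delta^2$ on $r_j\le|x-z_j|\le100r_j$, and at most $s$ on $|x-z_j|\le100r_j$.
\end{enumerate}
Pass to a gauge in which \eqref{eq:neck} holds on each neck, and put $\zeta_j(x)=\zeta(|x-z_j|/r_j)$. Let $V_\mu(x)=\exp(\zeta_j(x)A_\mu(x))$ on the $j$-th neck, let $V=1$ on the remaining links in $|x-z_j|\le3r_j$, and let $V=U$ on all other links. We call $V$ a \emph{$(\delta,s)$-repair} of $U$.
\end{definition}

Every plaquette of $V$ is within $C\delta$ of $1$. For small $\delta$, Lemma~\ref{lem:interp} therefore gives a smooth bundle $E_V$ over all of $\T_L$, with curvature $O(\delta)$. If $\varphi\le\delta$ everywhere, then $U$ is a repair of itself.

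\begin{lemma}\label{lem:repair}
Let $\delta$ be sufficiently small, and let $R$ be sufficiently large in terms of $\delta$ and $s$. Then every gauge field without $s$-bad $R$-cubes has a $(\delta,s)$-repair.
\end{lemma}

\begin{proof}
Take an integer $K>s/\delta^2$ and $R\ge300\cdot200^K/\delta$. For each site $z$, the shells $r\le|x-z|\le100r$ with $r=200^k/\delta$, $0\le k<K$, are disjoint and lie in one $R$-cube. One of them, with $r=r(z)$, has action less than $\delta^2$.

Call $z$ rough if $\varphi(z)>\delta$. Choose a rough site $z_1$ for which $r_1=r(z_1)$ is largest, and discard the rough sites in $|x-z_1|<r_1$. The chosen shell contains no rough site, so the remaining ones satisfy $|x-z_1|>100r_1$. Repeat with the remaining rough sites. For $i<j$ we get $|z_i-z_j|>100r_i\ge50(r_i+r_j)$.
\end{proof}

\section{The index of rough gauge fields}\label{sec:index}

\subsection{Fields of small curvature}

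We use the known index theorem in the following form \cite[Section 1.1]{Kub}. For a fixed Hermitian bundle $E$ with connection on a standard flat torus and fixed $M\in(0,2)$, the lattice index formed from the parallel transports equals $\Ind(E)$ on all sufficiently fine lattices. We need a version that is uniform in the bundle and in the volume. Its proof uses almost commuting unitaries, as does \cite{Kub}.

\begin{proposition}\label{prop:admissible}
For $0<M\le\frac12$ there is $\varepsilon(M)>0$ with the following property. Let $E\to\T_L$ be a Hermitian bundle with a unitary connection of curvature at most $\varepsilon(M)$. Then the operator $H_M$ formed from its parallel transports on $X_L$ is invertible, and $Q_M=\Ind(E)$.
\end{proposition}

\begin{proof}
The formulas for $H_M$ and $Q_M$ make sense for any four unitaries $T=(T_1,\dots,T_4)$ on a finite-dimensional space. Write $h(T)$ and $Q(T)$ for the results. We claim that, if the commutators of the $T_\mu$ are small enough in operator norm, then $h(T)$ is invertible and
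\begin{equation}\label{eq:doubling}
Q(T_1^2,T_2,T_3,T_4)=2Q(T).
\end{equation}

The symbol $h(z)$, $z\in U(1)^4$, is a nowhere vanishing real combination of five anticommuting Hermitian involutions. Its positive eigenbundle is pulled back from $S^4$, so its Chern character has components only in degrees $0$ and $4$. Hence the positive eigenbundles of $h(z_1^2,z_2,z_3,z_4)\oplus\gamma$ and $h(z)\oplus h(z)$ have the same Chern character. The $K$-theory of a torus is torsion free. After adding a constant summand, the two symbols are therefore joined by a smooth path $h_t$ of invertible Hermitian symbols.

Truncate the Fourier series of $h_t$ and $h_t^{-1}$ at a high order, independent of $t$. The ends of the path are unchanged, and the product of the truncations differs from $1$ by a Laurent polynomial whose coefficients have total norm at most $\frac14$. Substitute $T$ for $z$ in a fixed order and take the Hermitian part. If the commutators are small, this gives a path of invertible Hermitian matrices. The claim follows.

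Now consider the lattices $\prod_\mu(2^{-k_\mu}\Z/L\Z)$, $k_\mu\ge0$, and their translates. On all of them the covariant translations have commutators $O(\varepsilon(M))$. Halve the spacing in the first direction and let $T$ belong to the finer lattice. Then $(T_1^2,T_2,T_3,T_4)$ is the direct sum of the translations on the coarser lattice and on a translate of it. These two have the same $Q$, as one sees by sliding one to the other. By \eqref{eq:doubling}, the refinement does not change $Q$. The same holds in the other directions. After sufficiently many refinements the known theorem applies.
\end{proof}

\subsection{Localized fields}

A gauge field on $\Z^4$ that equals $1$ outside a finite set can be placed on $X_{L'}$ for large $L'$. On these auxiliary tori we use antiperiodic spinors. For the trivial field and $-1\le M\le\frac12$, the operator $H_M^2$ has the scalar symbol
\begin{equation}\label{eq:symbol}
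\sum_\mu\sin^2p_\mu+(\hat W-M)^2\ \ge\ \hat W+M^2,\qquad\hat W=\sum_\mu(1-\cos p_\mu).
\end{equation}

\begin{lemma}\label{lem:local}
Let $Y_t$, $t\in[0,1]$, be a continuous family of gauge fields on $\Z^4$, equal to $1$ outside a fixed finite set. Let $\mathcal Z$ be the set of $(t,M)\in[0,1]\times[-1,\frac12]$ for which $H_M(Y_t)$ has a nonzero kernel in $\ell^2$.
\begin{enumerate}
\item The set $\mathcal Z$ is closed and lies in $\{M>0\}$.
\item If a path in the complement of $\mathcal Z$ joins $(t,M)$ to $(0,-1)$, then $Q_M(Y_t)=0$ on $X_{L'}$ for all large $L'$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:symbol}, the inverse symbol of $H_M(1)$ is $O(1/|p|)$ on $[-\pi,\pi]^4$, uniformly in $M$. This bound is square integrable. So the free propagator $G_M(x,y)$ is continuous in $M$, also at $M=0$, and lies in $\ell^2$ as a function of $x$. The antiperiodic propagators $G_M^{L'}(x,y)$ are Riemann sums, and they converge to $G_M(x,y)$ uniformly in $M$.

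The operator $K_t=H_M(Y_t)-H_M(1)$ is independent of $M$ and acts on a fixed finite set of sites. By the substitutions $v=-K_t\psi$ and $\psi=G_Mv$, a point lies in $\mathcal Z$ exactly when the finite matrix $1+K_tG_M$ on this set is singular. So $\mathcal Z$ is closed, and it misses $M\le0$ by \eqref{eq:accretive}. Along a path avoiding $\mathcal Z$, the matrices $1+K_tG^{L'}_M$ are invertible for large $L'$. Hence $H_M(Y_t)$ is invertible on $X_{L'}$ along the path, and $Q_M(Y_t)=Q_{-1}(Y_0)=0$.
\end{proof}

\subsection{The deterministic index theorem}

We write $\rho(E)$ for the bundle associated with a rank $N$ Hermitian bundle $E$ by $\rho$.

\begin{theorem}\label{thm:rough}
For every $s<s_\rho$ there are $M_0\in(0,\frac12]$ and $\delta_0>0$ with the following property. Let $0<M_1\le M_0$ and $0<\delta\le\delta_0$, and let $R$ be sufficiently large in terms of $s,M_1,\delta$. Let $U$ be a gauge field on $X_L$, $L\ge2R$, without $s$-bad $R$-cubes. Then $U$ has a $(\delta,s)$-repair. For every $M\in[M_1,M_0]$ the operator $H_M(U)$ has no spectrum in $(-M/2,M/2)$, and
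\[
Q_M(U)=\Ind(\rho(E_V))
\]
for every $(\delta,s)$-repair $V$ of $U$.
\end{theorem}

\begin{proof}
Put $s_1=(s+s_\rho)/2$ and $M_0=\min\{\kappa(s),\kappa(s_1)\}$. A repair exists by Lemma~\ref{lem:repair}, and the gap follows from Proposition~\ref{prop:gap}. So $Q_M(U)$ is constant on $[M_1,M_0]$, and we may take $M=M_0$.

Let $V$ be a repair. We use the gauge of Definition~\ref{def:repair}. For each $j$, identify the ball about $z_j$ with a ball in $\Z^4$ and define a gauge field $Y_j$ on $\Z^4$ as follows. It is $\exp((1-\zeta_j(x))A_\mu(x))$ on the neck, it is $U$ on the remaining links in $|x-z_j|\le3r_j$, and it is $1$ elsewhere.

Consider a plaquette of the neck, and let $\alpha$ be the maximum of $|A|$ on its four links. Expanding the exponentials gives
\[
(Y_j)_{\mu\nu}(x)-1=(1-\zeta_j(x))(U_{\mu\nu}(x)-1)+O(\alpha/r_j+\alpha^2).
\]
The neck has $O(r_j^4)$ sites, so by \eqref{eq:neck} the error has $\ell^2$ norm $O(\delta)$. Hence $S(Y_j)\le(\sqrt s+C\delta)^2\le s_1$ if $\delta_0$ is small. By Theorem~\ref{thm:elliptic} and density, $H_{M'}(Y_j)$ has no $\ell^2$ kernel for $0<M'\le M_0$. By Lemma~\ref{lem:local}, on a large auxiliary torus $X_{L'}$ we have
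\begin{equation}\label{eq:zero}
Q_M(Y_j)=Q_M(1)=0 .
\end{equation}

Take the disjoint union of $X_L$ and one copy of $X_{L'}$ for each $j$, and consider on it
\[
\mathbf H=H_M(U)\oplus\bigoplus_jH_M(1),\qquad\mathbf H'=H_M(V)\oplus\bigoplus_jH_M(Y_j).
\]
Each site $x$ of the $j$-th ball has a partner in the $j$-th auxiliary torus. Let $\mathcal O$ be the unitary operator that rotates the two spinors at these sites into each other by the angle $\frac\pi2(1-\zeta_j(x))$, and that is the identity at all other sites. Here the flat bundles defining the boundary conditions are trivialized on each ball.

We compare $\mathcal O\mathbf H\mathcal O^{-1}$ and $\mathbf H'$ link by link. Outside the necks they agree, since $\mathcal O$ is the identity in the exterior and interchanges the two copies, up to sign, in the interior. On a link of the $j$-th neck both transports are $1+O(\delta+1/r_j)=1+O(\delta)$. Hence the operator norm of $\mathcal O\mathbf H\mathcal O^{-1}-\mathbf H'$ is at most $C\delta$, whatever the number of balls.

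By the gap for $U$ and by \eqref{eq:symbol}, $\mathbf H$ has no spectrum in $(-M/2,M/2)$. For small $\delta_0$, the matrices $\mathbf H$ and $\mathbf H'$ therefore have the same signature. With \eqref{eq:zero} this gives $Q_M(U)=Q_M(V)$. Finally $Q_M(V)=\Ind(\rho(E_V))$ by Lemma~\ref{lem:interp} and Proposition~\ref{prop:admissible}.
\end{proof}

\subsection{The action of a dislocation}

\begin{theorem}\label{thm:sharp}
Let $\rho$ be the fundamental representation. Let $s_*(M)$ be the infimum of $S(U)$ over the $SU(N)$ gauge fields on $\Z^4$ for which $H_M(U)$ has a nonzero kernel in $\ell^2$. Then
\[
\lim_{M\downarrow0}s_*(M)=8\pi^2 .
\]
In particular, Theorem~\ref{thm:elliptic} fails for every $s>8\pi^2$.
\end{theorem}

\begin{proof}
Theorem~\ref{thm:elliptic} gives $\liminf s_*(M)\ge8\pi^2$. Let $s>8\pi^2$, and let $k(y)=y/|y|\in S^3=SU(2)\subset SU(N)$. Cutting off and rescaling the standard instanton $\frac{|y|^2}{1+|y|^2}k^{-1}dk$ gives a smooth connection of action less than $s$ that equals $k^{-1}dk$ for $|y|\ge1$. Dilate it by $\lambda$, take its transports along the links, and apply the lattice gauge transformation $k$, with $k(0)=1$.

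The resulting field $Y^\lambda$ is continuous in $\lambda$ and equals $1$ outside $|x|\le\lambda+1$. Its action converges to the continuum action, so $S(Y^\lambda)\le s$ for all $\lambda\ge\lambda_0$. On a large torus, $Y^\lambda$ comes from a bundle of index $\pm1$ with curvature $O(\lambda^{-2})$.

By Lemma~\ref{lem:local}(1), if $M>0$ is small, then $H_{M'}(Y^{\lambda_0})$ has no $\ell^2$ kernel for $-1\le M'\le M$. By Proposition~\ref{prop:admissible} there is $\lambda_1>\lambda_0$ with $Q_M(Y^{\lambda_1})=\pm1$ on all large tori. By Lemma~\ref{lem:local}(2), $H_M(Y^\lambda)$ has an $\ell^2$ kernel for some $\lambda\in[\lambda_0,\lambda_1]$. Thus $s_*(M)\le s$.
\end{proof}

\section{The local action in the quantum theory}\label{sec:measure}

Let $L\ge4$ and $N_f\ge0$ be even. Let the bare quark masses $m_1,\dots,m_{N_f}>-1$ be equal in pairs. The lower bound says that the hopping parameters are less than $1/6$; the massless free value is $1/8$. On $SU(N)$ gauge fields on $X_L$ we consider Wilson's measure
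\[
\PP(dU)=\frac1Ze^{-S(U)/g^2}w(U)\,dU,\qquad w(U)=\prod_{f=1}^{N_f}\det(D(U)+m_f).
\]
Here $dU$ is the product of Haar probability measures. The determinants are taken in the fundamental representation, with antiperiodic spinors in all directions. They are real since $\gamma D\gamma=D^*$, so $w\ge0$. Also $w(1)>0$. The case $N_f=0$ is pure Yang--Mills theory.

The measure is reflection positive for each reflection $\theta$ in a pair of lattice hyperplanes $x_\mu=k$ and $x_\mu=k+L/2$. For $N_f=0$ the two halves are conditionally independent given the links in the hyperplanes. For $m_f>-1$, the positive transfer matrix of \cite{Lu77} gives $w(U)=\tr(\mathcal A(U)\mathcal A(\theta U)^*)$, where the Fock space operator $\mathcal A(U)$ depends only on the links of one closed half. The same conditioning then applies.

Reflection positivity implies the chessboard estimate (\cite{FILS}; see also \cite[Theorem 5.8]{Bis}), which we use in the following form. Let $f\ge0$ be a reflection invariant function of the links of a closed unit cube, and let $f_c$ be its copy on the cube $c$. Then for each set $\mathcal C$ of unit cubes
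\begin{equation}\label{eq:chess}
\EE\prod_{c\in\mathcal C}f_c\le\Big(\EE\prod_{\text{all }c}f_c\Big)^{|\mathcal C|/L^4}.
\end{equation}

\begin{proposition}\label{prop:tail}
For every $\eta>0$ there is $C_\eta$, depending only on $\eta,N,N_f$, such that for all $\Omega\subset X_L$
\[
\EE\exp\big(S(U;\Omega)/g^2\big)\le\big(C_\eta e^{\eta/g^2}\big)^{|\Omega|}.
\]
\end{proposition}

\begin{proof}
Let $S_c$ be one quarter of the sum of $|U_{\mu\nu}-1|^2$ over the plaquettes of $c$. Each plaquette lies in four unit cubes, so $\sum_cS_c=S(U)$. Let $\mathcal C$ consist of the cubes with a vertex in $\Omega$. Then $|\mathcal C|\le16|\Omega|$ and $S(U;\Omega)\le\sum_{c\in\mathcal C}S_c$. By \eqref{eq:chess} with $f_c=e^{S_c/g^2}$,
\[
\EE\exp\big(S(U;\Omega)/g^2\big)\le\Big(\frac1Z\int w\,dU\Big)^{16|\Omega|/L^4}.
\]
Choose a neighbourhood $\mathcal U$ of $1\in SU(N)$ such that $\varphi^2\le\eta/16$ when all links lie in $\mathcal U$. As a function of one link, $w$ belongs to a finite-dimensional space of polynomial functions on $SU(N)$ that depends only on $N$ and $N_f$. On this space the norms of $L^1(SU(N))$ and $L^1(\mathcal U)$ are equivalent, with some constant $K$. Applying this to one link after another, and using $w\ge0$, we obtain
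\[
\int w\,dU\le K^{4L^4}\int_{\text{all links in }\mathcal U}w\,dU\le K^{4L^4}e^{\eta L^4/(16g^2)}Z .\qedhere
\]
\end{proof}

Let $s<s'$, fix $R$, and take $\eta=(s'-s)/R^4$. Markov's inequality gives, for disjoint $R$-cubes $B_1,\dots,B_j$,
\begin{equation}\label{eq:bad}
\PP(B_1,\dots,B_j\text{ are all $s'$-bad})\le\big(Ce^{-s/g^2}\big)^j,
\end{equation}
where $C$ does not depend on $g$, $L$ or the quark masses.

\section{Main theorem}\label{sec:main}

\subsection{Statement}

\begin{theorem}[Index theorem for quantum gauge fields]\label{thm:main}
Let $0<s<s'<s_\rho$. Let $M_0$ and $\delta_0$ be the constants of Theorem~\ref{thm:rough} for $s'$, and fix $0<M_1\le M_0$ and $0<\delta\le\delta_0$. There are constants $L_0$, $C$ and $C_k$ such that the following statements hold for all $g>0$, all even $L\ge L_0$ and all quark masses as in Section~\ref{sec:measure}. Put $\omega=L^4e^{-s/g^2}$.
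\begin{enumerate}
\item With probability at least $1-C\omega$, the field $U$ has a $(\delta,s')$-repair, and for all such repairs $V$ and all $M\in[M_1,M_0]$
\[
H_M(U)^2\ge M^2/4,\qquad Q_M(U)=\Ind(\rho(E_V)).
\]
\item For every integer $k\ge1$,
\[
\EE\sup_{M,M'\in[M_1,M_0]}|Q_M-Q_{M'}|^k\le C_k(\omega+\omega^k).
\]
\end{enumerate}
\end{theorem}

We now restore the lattice spacing. A \emph{continuum trajectory} in a box of physical size $\ell$ is a sequence of measures with
\begin{equation}\label{eq:AF}
a\to0,\qquad aL\to\ell,\qquad g^2\log\frac1a\to\frac{24\pi^2}{11N-2N_f}.
\end{equation}
The last condition is the leading order of asymptotic freedom. Higher orders, and any tuning of the quark masses within the range of Section~\ref{sec:measure}, are allowed.

\begin{corollary}\label{cor:limit}
Let $\rho$ be the fundamental representation, and let
\[
0<\alpha<\frac{11N-2N_f}3-4 .
\]
There is $M_0>0$ such that, for all fixed $M,M'\in(0,M_0]$, the following statements hold along every continuum trajectory.
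\begin{enumerate}
\item With probability $1-O(a^\alpha)$ we have $H_M^2\ge M^2/4$ and $Q_M(U)=\Ind(E_V)$, where $V$ is any repair as in Theorem~\ref{thm:main}.
\item On the same event, $|\sgn H_M(x,y)|\le Ce^{-|x-y|/C}$ in lattice units, with $C$ independent of $a$.
\item For every integer $k\ge1$, $\EE|Q_M-Q_{M'}|^k=O(a^\alpha)$. In particular, the topological susceptibilities $\chi_M=\EE Q_M^2/\ell^4$ satisfy $\sqrt{\chi_M}-\sqrt{\chi_{M'}}=O(a^{\alpha/2})$.
\end{enumerate}
\end{corollary}

\begin{proof}
By \eqref{eq:AF},
\begin{equation}\label{eq:omega}
\omega=a^{(11N-2N_f)s/(24\pi^2)-4+o(1)} .
\end{equation}
This is $O(a^\alpha)$ if $s$ is close enough to $8\pi^2$. So (1) and (3) follow from Theorem~\ref{thm:main}. Statement (2) follows from the gap as in \cite{HJL}. On $M/2\le|\lambda|\le9$, which contains the spectrum, $\sgn\lambda$ is approximated by polynomials with an error exponentially small in the degree, and $H_M$ couples only nearest neighbours.
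\end{proof}

\begin{remark}
The upper bound for $\alpha$ is $10/3$ for pure $SU(2)$ theory, $7$ for pure $SU(3)$ theory, and $17/3$ for $SU(3)$ with two flavours. It is the exponent obtained by integrating 't~Hooft's semiclassical instanton density \cite{tH}, without the factors from quark zero modes, over sizes of order $a$. Theorem~\ref{thm:sharp} shows that the action threshold behind it is optimal. We do not prove a matching lower bound for the probability.
\end{remark}

\subsection{Proof of Theorem~\ref{thm:main}}

Choose $R$ as in Theorem~\ref{thm:rough} for $s',M_1,\delta$, and so large that the term $C/R$ in Proposition~\ref{prop:gap} is at most $M_1/2$. Put $L_0=2R$. Let $\mathcal N$ be the number of $s'$-bad $R$-cubes.

Every $k$-tuple of $R$-cubes has a maximal disjoint subfamily, and each member of the tuple meets a member of this subfamily. So there are at most $C_kL^{4j}$ tuples with such a subfamily of size $j$. By \eqref{eq:bad},
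\begin{equation}\label{eq:moments}
\EE\,\mathcal N^k\le C_k\sum_{j=1}^k\omega^j .
\end{equation}
In particular $\PP(\mathcal N>0)\le C\omega$. On the event $\mathcal N=0$, Theorem~\ref{thm:rough} gives (1).

For (2), consider the spinors that vanish on all bad cubes. They form a subspace of codimension at most $n=4R^4\mathcal N\dim\VV$. By Proposition~\ref{prop:gap}, $\|H_M\psi\|\ge\frac12M_1\|\psi\|$ on this subspace for $M\in[M_1,M_0]$. So $H_M$ has at most $n$ eigenvalues in $(-M_1/2,M_1/2)$. The ordered eigenvalues are $1$-Lipschitz functions of $M$. Hence $|Q_M-Q_{M'}|\le n$ when $|M-M'|<M_1/2$. Subdividing $[M_1,M_0]$ gives $\sup|Q_M-Q_{M'}|\le C\mathcal N$ for every gauge field. Now \eqref{eq:moments} gives (2). \qed

\section{Applications to higher representations}\label{sec:higher}

For a smooth $SU(N)$ bundle, the indices in the adjoint and the two-index symmetric representation are $2N$ and $N+2$ times the fundamental index. On the lattice these relations can fail. Edwards, Heller and Narayanan \cite{EHN98} found numerical evidence that the failure persists in the continuum limit of $SU(2)$ theory, which would mean fractional topological charge. Fodor et al.\ \cite{Fod} conjectured the opposite, on the basis of simulations with the $SU(3)$ sextet.

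\begin{lemma}\label{lem:higher}
One can take $c_\rho^2=16/3$ for the adjoint representation on $\operatorname{End}(\CC^N)$, and $c_\rho^2=8$ for $\operatorname{Sym}^2\CC^N$.
\end{lemma}

\begin{proof}
We use Lemma~\ref{lem:crho}. In the symmetric case the $\psi_b$ are symmetric matrices and $m_k=2\sum\sigma_k^{bc}\psi_c\psi_b^*$. The matrices $\sum\psi_b^*\psi_b$ and $\sum\psi_b\psi_b^*$ are transposes of each other. So \eqref{eq:fierz} gives $\sum|m_k|^2=4|\sum\psi_b\psi_b^*|^2\le4|\psi|^4$.

In the adjoint case $m_k=\sum\sigma_k^{bc}[\psi_c,\psi_b^*]$. Write $\psi_1=B_1+iB_2$ and $\psi_2^*=B_3+iB_4$ with $B_\mu$ Hermitian, so that $|\psi|^2=\sum|B_\mu|^2$. Up to signs, the matrices $m_k/(2i)$ are
\[
[B_1,B_4]+[B_2,B_3],\qquad[B_1,B_3]+[B_4,B_2],\qquad[B_1,B_2]+[B_3,B_4].
\]
The cross terms in $\sum|m_k|^2$ cancel by the Jacobi identity. Hence $\sum|m_k|^2=2\sum_{\mu,\nu}|[B_\mu,B_\nu]|^2$. By \cite[Theorem 1.1]{GXYZ}, Hermitian matrices satisfy $\sum_{\mu,\nu}|[B_\mu,B_\nu]|^2\le\frac43(\sum_\mu|B_\mu|^2)^2$. So $\sum|m_k|^2\le\frac83|\psi|^4$.
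\end{proof}

We denote the three lattice indices by $Q_M^{\mathrm{fund}}$, $Q_M^{\mathrm{adj}}$ and $Q_M^{\mathrm{sym}}$. The trivial summand of $\operatorname{End}(\CC^N)$ does not contribute to $Q_M^{\mathrm{adj}}$.

\begin{theorem}\label{thm:higher}
For every sufficiently small fixed $M>0$, the following limits hold along every continuum trajectory:
\begin{align*}
\PP\big(Q_M^{\mathrm{adj}}=2N\,Q_M^{\mathrm{fund}}\big)&\to1&&\text{if }11N-2N_f>64/3,\\
\PP\big(Q_M^{\mathrm{sym}}=(N+2)\,Q_M^{\mathrm{fund}}\big)&\to1&&\text{if }11N-2N_f>32 .
\end{align*}
In the pure gauge theory this covers the adjoint representation for all $N\ge2$ and the symmetric representation for all $N\ge3$.
\end{theorem}

\begin{proof}
Let $\rho$ be the representation in question. By Lemma~\ref{lem:higher}, the hypothesis reads $11N-2N_f>4c_\rho^2$. By \eqref{eq:omega} there are $s<s'<s_\rho$ with $\omega\to0$. Note that $s_\rho<8\pi^2$. Choose $M$, $\delta$ and $R$ so that Theorem~\ref{thm:rough} applies with $s'$ to both $\rho$ and the fundamental representation. By \eqref{eq:bad}, with probability tending to one there is no $s'$-bad cube. The two lattice indices are then $\Ind(\rho(E_V))$ and $\Ind(E_V)$, for one and the same repair $V$.

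We claim that $c_1(E_V)=0$. Outside the balls $|y-z_j|<35r_j$ the bundle $E_V$ is isomorphic to $E_U$. Use $SU(N)$-valued axial gauges in the proof of Lemma~\ref{lem:interp}. They give local frames of $E_U$ whose transition functions are within $O(\delta)$ of $SU(N)$. The determinants of these functions are close to $1$, so $\det E_U$ is trivial there. Restriction of $H^2(\T_L;\Z)$ to the complement of finitely many disjoint balls is injective, which proves the claim.

For a rank $N$ bundle $E$ with $c_1(E)=0$ we have $\ch_2(\operatorname{End}E)=2N\ch_2(E)$ and $\ch_2(\operatorname{Sym}^2E)=(N+2)\ch_2(E)$. The Atiyah--Singer formula completes the proof.
\end{proof}

\end{document}
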